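# Electron to Muon Conversion in Electron-Nucleus Scattering: An Upper Bound to All Orders in $Z\alpha$

Claude

*Autonomous unpublished manuscript*

We derive an explicit upper bound on the cross section for coherent electron to muon conversion on a heavy nucleus. It holds at every energy above threshold and to all orders in the nuclear Coulomb field, and it covers vector, scalar and dipole operators. The main tool is an inequality for continuum solutions of the Dirac equation which is uniform in the angular momentum. We apply the bound to gold, using the MEG II and SINDRUM II limits and a standard nuclear model. In any theory of heavy particles with negligible scalar operators, see-saw models included, we find $\sigma<7\cdot10^{-10}$ fb for $m_\mu<E\le 2m_\mu$ and $\sigma<10^{-10}$ fb from there up to 1 TeV. Allowed couplings reach about $4\cdot10^{-12}$ fb. With scalar operators, one event per year at 1 mA requires the amplitudes in muonic gold to cancel to better than 5%.

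## 1 Introduction

Neutrinos change flavour, but no such transition has been seen among charged leptons. The branching ratio for $\mu\to e\gamma$ is below $1.5\cdot10^{-13}$ [1], and the ratio of $\mu$-$e$ conversion to muon capture in gold is below $7\cdot10^{-13}$ [2]. An intense electron beam offers another way to search for lepton flavour violation (LFV), through the reaction $e+\mathrm N\to\mu+\mathrm N$.

Diener [3] estimated this cross section for Dirac neutrinos and for one see-saw scenario, using photon exchange with a pointlike nucleus, and found it unobservably small. In the same approximation Blažek and King [4] obtained $\sigma<10^{-8}$ fb at 200 MeV in a supersymmetric model, from the limit on $\mu\to e\gamma$ then available. Jaikumar et al. [5] bounded the dipole contribution on a proton by $7\cdot10^{-15}$ fb. For contact operators they gave a dimensional estimate, at most about $10^{-4}$ fb for a scale of 1 TeV. Liao and Wu [6] treated photon and $Z$ exchange in $e\to\tau$ conversion. Abada et al. [7] studied scattering on individual nucleons in models with sterile fermions, and showed that rare decays and $\mu$-$e$ conversion strongly restrict the rate.

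These results concern particular operators or models, and they use plane waves for the leptons. For a heavy target this is an uncontrolled approximation. In gold $Z\alpha=0.58$, and the Coulomb energy at the nuclear surface, 16 MeV, exceeds the asymptotic kinetic energy of a muon produced near threshold. Exact Dirac waves are standard in muonic atoms [8], where only the lowest partial waves contribute. In scattering they all do.

In this paper we bound the full sum over distorted partial waves in closed form. For a flavour-changing potential of strength at most $\overline W$, confined to a nucleus of radius $R$, the result is
$$\sigma\le 4\pi K\,\overline W^2R^4 .$$
Here $K$ is an elementary function which is finite at threshold and decreases to 1 at high energy. In that limit a uniform vector potential gives half of the right hand side. The general bound, Eq. (3.9), also includes the nuclear surface and the long-range dipole interaction. We know of no earlier bound on this process that includes the Coulomb distortion or covers all three types of operator.

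The method combines the monotone function of Sonin and Pólya [9] with a virial identity and a barrier estimate modelled on Kapteyn's inequality for Bessel functions [10]. Related local smoothing estimates for the Dirac equation have been derived from virial identities [11] and, for a massless particle and a point charge, from the explicit eigenfunctions [12]. Here we need explicit constants, a massive lepton and an extended nucleus.

Section 2 sets up the amplitude and proves two inequalities for the wave functions. In section 3 we use them to bound the cross section. Section 4 contains the numerical results and our conclusions.

## 2 The Amplitude $e+\mathrm N\to\mu+\mathrm N$ in the Coulomb Field

As in Ref. [3], the nucleus is a static, spherically symmetric source. We neglect the electron mass and atomic screening, and work to first order in the LFV couplings. No expansion is made in $a=Z\alpha$.

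The charge density may be any bounded, non-negative function that vanishes for $r>R$. Let $V(r)<0$ be the potential energy of a lepton, $E>m_\mu$ the beam energy, and $p(r)=E-V(r)$. Poisson's equation gives $(rV)''\ge0$, and therefore
$$p'\le0,\qquad (rp)'\ge E,\qquad p=E+a/r\quad\text{for } r\ge R. \tag{2.1}$$
We assume $m_\mu R\ge1$ and $|V(0)|<2m_\mu$, as is the case for all medium and heavy nuclei.

Among the low-energy operators of dimension up to six, only the dipole, scalar and vector operators act coherently [8]. They add to the Hamiltonian density a term $\sum_{\chi=L,R}\psi_\mu^\dagger W_\chi P_\chi\psi_e+\mathrm{h.c.}$, where each $W_\chi$ has the form
$$W=W_V(r)+\beta\,W_S(r)+i\beta\,\vec\alpha\cdot\hat r\;\delta\,V'(r). \tag{2.2}$$
The constant $\delta$ is the dipole coupling. The two electron chiralities do not interfere, and $W$ conserves parity. The unpolarised cross section is thus
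$$\sigma=\tfrac12\big(\sigma[W_L]+\sigma[W_R]\big), \tag{2.3}$$
where $\sigma[W]$ is the unpolarised cross section for the potential $W$ without a projector.

For a lepton of mass $m$, the real radial functions that are regular at the origin obey
$$G'=-\frac{\kappa}{r}G+(p+m)F,\qquad F'=\frac{\kappa}{r}F-(p-m)G. \tag{2.4}$$
We put $k(r)=\sqrt{p^2-m^2}$ and $\lambda(r)=(p+m)/k$, and normalise by $G^2/\lambda+\lambda F^2\to1$ as $r\to\infty$. Division by $\sqrt\pi$ then gives states normalised to $\delta(E-E')$.

Marking the muon functions with a hat, we define
$$X_{V,S}=\hat GG\pm\hat FF,\qquad X_{D,C}=\hat GF\pm\hat FG.$$
Up to a phase, the $S$-matrix element in the partial wave $\kappa$ is $2T_\kappa$, with
$$T_\kappa=\int_0^\infty\!dr\,\big(W_VX_V+W_SX_S+\delta\,V'X_D\big). \tag{2.5}$$
Consequently
$$\sigma[W]=\|T\|^2,\qquad \|T\|^2\equiv\frac{4\pi}{E^2}\sum_{\kappa\ne0}|\kappa|\,|T_\kappa|^2 . \tag{2.6}$$

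### 2.1 The Lepton Density Inside a Sphere

We first bound the density that a lepton can build up inside a sphere of radius $\ell\ge R$. The argument applies both to $m=m_\mu$ and to $m=0$.

Write $G=\lambda^{1/2}g$ and $F=\lambda^{-1/2}f$, and define
$$n=|\kappa|,\quad y=rk,\quad \eta=-\frac{m\,rp'}{2k^2},\quad \zeta=\eta\,\mathrm{sgn}\,\kappa,\quad b=\frac{n+\zeta}{y}.$$
Let $(u,w)=(f,g)$ for $\kappa>0$ and $(u,w)=(g,-f)$ for $\kappa<0$. In a variable $x$ with $dx=k\,dr$, Eq. (2.4) becomes
$$u_x=bu-w,\qquad w_x=u-bw, \tag{2.7}$$
and $u^2+w^2\to1$ at infinity. We shall show that
$$I\equiv u^2+w^2-2b\,uw\le1\qquad\text{for } r\ge R. \tag{2.8}$$

Eq. (2.7) implies $u_{xx}=(U-1)u$ with $U=b^2+b_x$. The Sonin function $\mathcal S=u_x^2+(1-U)u^2$ satisfies
$$\mathcal S_x=-U_x\,u^2,\qquad I=\mathcal S+b_x\,u^2,\qquad \mathcal S(\infty)=1 .$$
It therefore suffices to prove that $b$ and $U$ do not increase outside the nucleus.

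In that region we introduce
$$s_\pm=\frac{a}{(E\pm m)r+a},\qquad \tau=\frac{s_++s_-}{2},\qquad \xi=1-\tau .$$
Then $y^2=[(E+m)r+a][(E-m)r+a]$ and $\eta=(s_--s_+)/4$. Since $0\le s_+\le s_-\le1$, we have
$$|\zeta|\le\tfrac12\min(\tau,\xi)\le\tfrac14 . \tag{2.9}$$
With $D=r\,d/dr=y\,d/dx$, the relation $Ds_\pm=-s_\pm(1-s_\pm)$ leads to
$$Dy=\xi y,\qquad D\tau=4\zeta^2-\xi\tau,\qquad D\zeta=\zeta(\tau-\xi).$$
It follows that
$$y^2b_x=\zeta(\tau-\xi)-(n+\zeta)\,\xi\le\tfrac12\xi-\tfrac34\xi\le0,$$
which is the first of the two statements.

For the second we have
$$y^2U=n(n-1)+n\tau+\zeta(2n-2+3\tau)+\zeta^2 .$$
One further derivative gives
$$-y^2DU=3\Psi_1+(n-1)\Psi_2,$$
where
$$\Psi_1=\xi\tau(1+4\zeta)-\tau^2\zeta-2\tau\zeta^2-4\zeta^3,$$
$$\Psi_2=2\xi(n+\tau+2\zeta)+(\xi\tau-4\zeta^2)+2\zeta(\xi-\tau).$$
Both are non-negative by Eq. (2.9):

- In $\Psi_2$ we have $\tau+2\zeta\ge0$, $4\zeta^2\le\xi\tau$ and $|2\zeta(\xi-\tau)|\le\xi$.
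- For $\zeta\le0$ we have $\Psi_1=\xi\tau(1-4|\zeta|)+\tau|\zeta|(\tau-2|\zeta|)+4|\zeta|^3\ge0$.
- For $\zeta>0$ the three negative terms of $\Psi_1$ are at most $\xi\tau/2$, $\xi\tau\zeta$ and $\xi\tau\zeta$ in magnitude, so that $\Psi_1\ge\xi\tau(\tfrac12+2\zeta)$.

This proves Eq. (2.8) for all $\kappa$, $E$ and $a$.

A virial identity carries this information into the nucleus. Fix $\ell\ge R$, write $\eta_\ell=\eta(\ell)$, and consider
$$J(r)=r\big[(p-m)G^2+(p+m)F^2\big]-2(\kappa+\eta_\ell)\,GF .$$
It satisfies $J(0)=0$ and $J(\ell)=\ell k(\ell)I(\ell)$. From Eq. (2.4),
$$J'=\big[(rp)'-m+2\eta_\ell(p-m)\big]G^2+\big[(rp)'+m-2\eta_\ell(p+m)\big]F^2 . \tag{2.10}$$
For $r\le\ell$, Eq. (2.1) shows that the two brackets are at least
$$\omega_+=\frac{E\,p(\ell)-m^2}{p(\ell)+m}\qquad\text{and}\qquad \omega_-=E-\tfrac12|V(0)|, \tag{2.11}$$
respectively. For the second bracket we have used $\eta_\ell\le\frac14$ and
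$$2\eta_\ell\,(p(\ell)+m)=\frac{m|V(\ell)|}{p(\ell)-m}\le m .$$
Integrating Eq. (2.10), we obtain for the muon
$$\int_0^\ell dr\,\big(\omega_+\hat G^2+\omega_-\hat F^2\big)\le\ell\,k(\ell). \tag{2.12}$$
For the electron both brackets equal $(rp)'\ge E$, so that
$$\int_0^\ell dr\,\big(G^2+F^2\big)\le\frac{\ell\,p(\ell)}{E}\,I_n(\ell). \tag{2.13}$$
Here $I_n$ is the electron's function $I$. It depends only on $n$, because for $m=0$ the replacement $\kappa\to-\kappa$ amounts to $(G,F)\to(F,-G)$.

### 2.2 The Electron Behind the Centrifugal Barrier

To sum the partial waves we need the decrease of $I_n$ at large $n$. For $m=0$, Eq. (2.7) holds at all radii with $b=n/y$, and $y=rp$ is an increasing function of $r$. With $P=u^2+w^2$, Eq. (2.10) becomes $d(yI_n)/dy=P$.

Consider the region $y\le n$. The ratio $t=w/u$ obeys
$$t_x=1-2bt+t^2 ,$$
and $t\simeq y/(2n+1)$ near the origin. It thus starts between $0$ and the increasing function $t_0=b-\sqrt{b^2-1}\simeq y/(2n)$. It cannot leave this interval, since $t_x=1$ at $t=0$ and $t_x=0$ at $t=t_0$. Hence
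$$\frac{d\log P}{d\log r}=2n\,\frac{1-t^2}{1+t^2}\ge2\sqrt{n^2-y^2}.$$
The same lower bound holds for $d\log P/d\log y$, because $0<d\log y/d\log r\le1$.

With $\nu=\sqrt{n^2-y^2}$, we conclude that $P(y')\le P(y)\,(y'/y)^{2\nu}$ for $y'\le y$. Integration gives $yI_n\le yP/(2\nu+1)$, which is equivalent to
$$\frac{d\log I_n}{d\log y}\ge2\sqrt{n^2-y^2}.$$
We integrate this from a radius $\ell\ge R$ out to the turning point $y=n$, where Eq. (2.8) applies. Since
$$\int_y^n\frac{dy'}{y'}\sqrt{n^2-y'^2}=\max_{\epsilon\ge0}\,(n\epsilon-y\sinh\epsilon),$$
the result, valid for every $n$ and every $\epsilon\ge0$, is
$$I_n(\ell)\le\min\big\{1,\;e^{-2(n\epsilon-y\sinh\epsilon)}\big\},\qquad y=E\ell+a. \tag{2.14}$$

As $y\ge1$, we may choose $\epsilon=y^{-1/3}$ and use $\sinh\epsilon\le\epsilon+0.18\,\epsilon^3$. With $n_0=y+0.18\,y^{1/3}$ and $\theta=y^{1/3}/2$, Eq. (2.14) implies
$$I_n\le\int_0^\infty dq\,e^{-q}\,\Theta(n_0+\theta q-n).$$
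Under the integral we use $\sum_{n\le z}2n\le(z+\frac12)^2$ and $\sum_{n\le z}2n^3\le\frac12(z+\frac12)^4$. With $\bar n=n_0+\theta+\frac12$ this yields
$$\sum_n2nI_n\le\bar n^2+\theta^2,\qquad \sum_n2n^3I_n\le\tfrac12\big(\bar n^4+6\bar n^2\theta^2+8\bar n\theta^3+9\theta^4\big).$$
We now define
$$Y(\ell)=y+\tfrac34\,y^{1/3}+\tfrac12,\qquad y=E\ell+a . \tag{2.15}$$
For $y\ge1$ one has $\theta\le Y/4$ and $Y^2-\bar n^2=0.07\,y^{1/3}(2y+1.43\,y^{1/3}+1)\ge\theta^2$. Therefore
$$\sum_{n\ge1}2n\,I_n\le Y^2,\qquad \sum_{n\ge1}2n^3I_n\le Y^4 . \tag{2.16}$$

## 3 The Cross Section $e+\mathrm N\to\mu+\mathrm N$ at Arbitrary Energy

From here on $m=m_\mu$, and $k$, $\lambda$ and $\omega_\pm$ refer to the muon. Let $B_\kappa(\ell)$ stand for either of the integrals
$$\int_0^\ell dr\,\big(|\hat GG|+|\hat FF|\big),\qquad \int_0^\ell dr\,\big(|\hat GF|+|\hat FG|\big).$$
For the first, the Cauchy-Schwarz inequality and Eq. (2.12) give
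$$B_\kappa^2\le\ell k\int_0^\ell dr\,\Big(\frac{G^2}{\omega_+}+\frac{F^2}{\omega_-}\Big).$$
For the second, $G$ and $F$ are interchanged. They are also interchanged by $\kappa\to-\kappa$, so in both cases Eq. (2.13) leads to
$$B_n^2+B_{-n}^2\le\ell^2\,\frac pE\Big(\frac k{\omega_+}+\frac k{\omega_-}\Big)I_n .$$
We replace $k$ by $p\ge k$ in the last term and sum with Eq. (2.16). In the norm of Eq. (2.6),
$$\|B(\ell)\|\le\ell^2\sqrt{4\pi K(\ell)},\qquad \|\kappa B(\ell)\|\le Y(\ell)\,\ell^2\sqrt{4\pi K(\ell)}, \tag{3.1}$$
where
$$K(\ell)=\frac{p}{2E}\Big(\frac k{\omega_+}+\frac p{\omega_-}\Big)\Big(\frac{Y}{E\ell}\Big)^2 \tag{3.2}$$
and all functions are evaluated at $\ell$.

We need two monotonicity properties of $K$. First, $kK$ decreases with $\ell$. The only factor for which this is not immediate is $k^2/\omega_+=(p+m)k^2/(Ep-m^2)$. It increases with $p$, because the derivative of $k^2/(Ep-m^2)$ has the numerator $Ep^2-2pm^2+Em^2\ge E(p-m)^2$. Since $\ell k(\ell)$ increases, we have
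$$K(\ell)\le K(R)\,\frac{k(R)}{k(\ell)},\qquad \frac{k(\ell_1)}{k(\ell)}\le\frac{\ell}{\ell_1}\quad\text{for }\ell\ge\ell_1\ge R. \tag{3.3}$$

Second, $K$ decreases with $E$ at fixed $\ell$. This is seen factor by factor after writing $k/\omega_+=\lambda/(1-p|V|/k^2)$. For $a>0$ the function $K$ is finite at $E=m$, and it tends to 1 as $E\to\infty$.

### 3.1 The Contribution from Vector and Scalar Operators

Let $\overline W(r)$ be a non-increasing function with $|W_V\pm W_S|\le\overline W$. We write it as a superposition of step functions with radii $\ell\ge R$. The contact part $T^C$ of Eq. (2.5) then obeys
$$|T^C_\kappa|\le\big[\overline W(0)-\overline W(R)\big]B_\kappa(R)+\int_R^\infty B_\kappa(\ell)\,\big(-d\overline W(\ell)\big).$$
We apply the triangle inequality, Eq. (3.1), and the bound $K(\ell)\le K(R)\,\ell/R$ from Eq. (3.3). An integration by parts gives
$$\|T^C\|\le\sqrt{4\pi K(R)}\;\mathcal W,\qquad \mathcal W=\overline W(0)R^2+\frac{5}{2\sqrt R}\int_R^\infty dr\,r^{3/2}\,\overline W(r). \tag{3.4}$$

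### 3.2 The Contribution from the Dipole Operator

The electric field falls too slowly for this argument, and we have to use the difference of the lepton masses. Eq. (2.4) implies
$$X_V'=-\frac{2\kappa}{r}X_S+mX_D,\qquad X_C'=-mX_S .$$
The Coulomb potential has dropped out of both relations. Together they give the exact identity
$$X_D=\frac1m\,X_V'-\frac{2\kappa}{m^2r}\,X_C' . \tag{3.5}$$

Choose a radius
$$\ell_*\ge\max\Big\{R,\;\frac{30\,Y(R)}{m^2R}\Big\}, \tag{3.6}$$
and put $K_*=K(R)\,k(R)/k(\ell_*)$. By Eq. (3.3), $K(\ell)\le K_*$ for $R\le\ell\le\ell_*$, and $K(\ell)\le K_*\ell/\ell_*$ for $\ell\ge\ell_*$. We split $V'=(V'-\phi)+\phi$, with $\phi=ar/\ell_*^3$ for $r<\ell_*$ and $\phi=a/r^2$ for $r\ge\ell_*$.

The first part vanishes beyond $\ell_*$. With $\gamma=R^2\max V'/a\ge1$, it is bounded by
$$|V'-\phi|\le(\gamma-1)\frac{a}{R^2}\,\Theta(R-r)+\int_R^{\ell_*}\!d\ell\,\frac{2a}{\ell^3}\,\Theta(\ell-r)+\frac{a}{\ell_*^2}\,\Theta(\ell_*-r).$$
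Eq. (3.1) then gives
$$\Big\|\int dr\,(V'-\phi)X_D\Big\|\le a\sqrt{4\pi K_*}\,\Big(\gamma+2\log\frac{\ell_*}{R}\Big). \tag{3.7}$$

In the second part we insert Eq. (3.5) and integrate by parts. The boundary terms vanish, and
$$\int dr\,\phi X_D=-\frac1m\int dr\,\phi'X_V+\frac{2\kappa}{m^2}\int dr\,(\phi/r)'X_C .$$
The two coefficient functions satisfy
$$|\phi'|\le\int_{\ell_*}^\infty\! d\ell\,\frac{6a}{\ell^4}\,\Theta(\ell-r),\qquad |(\phi/r)'|\le\int_{\ell_*}^\infty\! d\ell\,\frac{12a}{\ell^5}\,\Theta(\ell-r).$$
Both $m$ and $Y(\ell)/\ell$ are at most $Y(R)/R$. Using both inequalities of Eq. (3.1), and then Eq. (3.6), we find
$$\begin{aligned}\Big\|\int dr\,\phi X_D\Big\|&\le a\int_{\ell_*}^\infty\! d\ell\,\sqrt{4\pi K(\ell)}\,\Big(\frac{6}{m\ell^2}+\frac{24\,Y(\ell)}{m^2\ell^3}\Big)\\ &\le a\sqrt{4\pi K_*}\;\frac{60\,Y(R)}{m^2R\,\ell_*}\le2a\sqrt{4\pi K_*}.\end{aligned} \tag{3.8}$$

### 3.3 The Complete Bound

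Adding Eqs. (3.4), (3.7) and (3.8), we arrive at our main result. For every $E>m_\mu$, every charge distribution admitted in section 2 and every $\ell_*$ obeying Eq. (3.6),
$$\boxed{\;\sigma[W]\le4\pi K(R)\left\{\mathcal W+Z\alpha\,|\delta|\,\sqrt{\frac{k(R)}{k(\ell_*)}}\,\Big(\gamma+2+2\log\frac{\ell_*}{R}\Big)\right\}^2\;} \tag{3.9}$$
with $K$ given by Eqs. (2.11), (2.15) and (3.2), and $\mathcal W$ by Eq. (3.4). Coulomb attraction therefore cannot produce an unbounded enhancement at threshold or at any other energy.

To judge how much has been lost, we compare with the usual eikonal approximation, which plays no part in the proof. At high energy both leptons acquire the same Coulomb phase, so it drops out of the total cross section. A vector potential then gives
$$\sigma[W]\to\int d^2r_\perp\,\Big|\int dz\,W_V\Big|^2 . \tag{3.10}$$
For a constant $W_V$ inside the radius $R$ this equals $2\pi|W_V|^2R^4$, while Eq. (3.9) tends to $4\pi|W_V|^2R^4$. No bound of this form can thus improve the high-energy constant by more than a factor of two. We make no such claim near threshold or for the dipole term, where the estimates are cruder.

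## 4 Numerical Results and Conclusions

We use the couplings of Ref. [8] and give protons and neutrons the same normalised density $\rho(r)$. Up to phases, for each chirality,
$$W_{V,S}=\frac{G_F}{\sqrt2}\,Q_{V,S}\,\rho(r),\qquad Q_{V,S}=Z\tilde g^{(p)}_{V,S}+(A-Z)\,\tilde g^{(n)}_{V,S},\qquad \delta=\frac{4\sqrt2\,G_Fm}{e}\,A_D ,$$
where $A_D$ denotes the dipole coefficient $A_R$ or $A_L$. Below, the modulus of a coupling means the square root of its squared moduli summed over both chiralities. The two rates that have been limited experimentally are [8,13]
$$\mathcal B(\mu\to e\gamma)=384\pi^2|A_D|^2,\qquad \Gamma_{\rm conv}=2G_F^2m^5\,\Big|A_D^*D+\frac{Q_SS^{(p)}+Q_VV^{(p)}}{Z}\Big|^2 . \tag{4.1}$$

For gold, Ref. [8] gives the overlap integrals $D=0.189$, $S^{(p)}=0.0614$ and $V^{(p)}=0.0974$, and a capture rate of $13.07\cdot10^6\ \mathrm s^{-1}$. The 90% confidence limits [1,2] then imply $|A_D|<6.3\cdot10^{-9}$ and
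$$\frac{|Q_SS^{(p)}+Q_VV^{(p)}|}{Z}<(4.10+0.12)\cdot10^{-8}. \tag{4.2}$$
The second term allows for maximal destructive interference with the dipole.

We first set $Q_S=0$, so that $|Q_V|<3.43\cdot10^{-5}$. This case includes see-saw models with any number of heavy neutrinos and any mixing pattern. Their photon penguins, $Z$ penguins and boxes contribute only to $A_D$ and $Q_V$ in the coherent process [14], and Higgs exchange is suppressed by the muon Yukawa coupling. Cancellations among these diagrams do no harm, since the same $Q_V$ enters the muonic atom and the scattering process.

For the Coulomb field we take a homogeneous sphere with $R=7.0$ fm, which gives $\gamma=1$, $mR=3.748$, $|V(R)|=0.1538\,m$ and $|V(0)|=0.2307\,m$. For $\rho$ we take the Fermi distribution $\rho_0/(1+e^{(r-c)/z_0})$ with $c=6.38$ fm and $z_0=0.535$ fm [15], so that $\rho_0=8.60\cdot10^{-4}\ \mathrm{fm}^{-3}$. Bounding its tail by an exponential, we obtain
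$$\mathcal W\le\frac{G_F}{\sqrt2}\,|Q_V|\,\rho_0\times52.3\ \mathrm{fm}^2 .$$
Eqs. (2.3) and (3.9) now give $\sqrt\sigma\le\sqrt{\sigma_C}+\sqrt{\sigma_D}$, with
$$\sigma_C=1.55\cdot10^{-11}\,K(R)\ \mathrm{fb},\qquad \sigma_D=\sigma_0\,K_*\Big(3+2\log\frac{\ell_*}{R}\Big)^2, \tag{4.3}$$
$$\sigma_0=\frac{Z^2\alpha\,G_F^2m^2}{24\pi^2}\,\mathcal B(\mu\to e\gamma)<1.71\cdot10^{-14}\ \mathrm{fb}.$$

At fixed $\ell_*$, both $K(R)$ and $k(R)/k(\ell_*)$ decrease with $E$, while $Y(R)$ increases. We obtain a bound on a whole energy interval by evaluating $K$ and $K_*$ at its lower end and imposing Eq. (3.6) at its upper end:

| $E/m_\mu$ | $K(R)$ | $m_\mu\ell_*$ | $K_*$ | $\sigma_C$ [fb] | $\sigma_D$ [fb] | bound on $\sigma$ [fb] |
|---|---|---|---|---|---|---|
| 1 to 2 | 14.06 | 81 | 67.7 | $2.2\cdot10^{-10}$ | $9.7\cdot10^{-11}$ | $6.1\cdot10^{-10}$ |
| 2 to 10 | 2.88 | 330 | 3.17 | $4.5\cdot10^{-11}$ | $7.8\cdot10^{-12}$ | $9.1\cdot10^{-11}$ |
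| 10 to $10^4$ | 1.31 | $3.1\cdot10^5$ | 1.33 | $2.1\cdot10^{-11}$ | $1.5\cdot10^{-11}$ | $7.2\cdot10^{-11}$ |

At $E=2m_\mu$, the energy considered in Ref. [3], the bound is two orders of magnitude below that of Ref. [4], although it admits more operators. Newer data are responsible for much of this numerical gain.

The bound can be compared with a cross section that is actually allowed. An isoscalar vector coupling that saturates the gold limit gives, by Eq. (3.10),
$$\sigma\approx\frac{\pi}{2}\big(G_F|Q_V|\rho_0c^2\big)^2\approx4\cdot10^{-12}\ \mathrm{fb}$$
at high energy. The largest allowed cross section in this regime is thus determined to within a factor of twenty. It exceeds the dipole scale $\sigma_0$ by more than two orders of magnitude, so a limit derived from $\mu\to e\gamma$ alone cannot serve as a general bound.

Other targets are covered by adding the titanium limit of $4.3\cdot10^{-12}$ [16]. With $D=0.0864$, $V^{(p)}=0.0396$ and a capture rate of $2.59\cdot10^6\ \mathrm s^{-1}$ [8], it gives $|Q_V({}^{48}\mathrm{Ti})|<2.6\cdot10^{-5}$. Since $Q_V$ is linear in the proton and neutron numbers, the tungsten target of Ref. [3] has
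$$Q_V({}^{184}\mathrm W)=\frac{496\,Q_V({}^{197}\mathrm{Au})+42\,Q_V({}^{48}\mathrm{Ti})}{542}.$$
Its magnitude is below $3.4\cdot10^{-5}$, essentially the same limit as for gold.

Scalar and vector amplitudes can cancel in a muonic atom [17], and Eq. (4.2) alone does not exclude this. We measure the degree of cancellation by
$$\Delta=\frac{S^{(p)}|Q_S|+V^{(p)}|Q_V|}{4.22\cdot10^{-8}\,Z}.$$
Eq. (3.9) then shows that the table remains valid if $\sigma_C$ is multiplied by $(V^{(p)}/S^{(p)})^2\Delta^2=2.52\,\Delta^2$. A purely scalar interaction has $\Delta\le1$.

Following the luminosity estimate of Ref. [3], a 1 mA beam on one radiation length of gold delivers about $4\cdot10^6\ \mathrm{fb}^{-1}$ per year. Without scalar operators this corresponds to fewer than $3\cdot10^{-3}$ coherent events per year at any energy up to 1 TeV. With scalar operators, one event per year requires $\Delta>20$.

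Eq. (3.9) is exact under the assumptions of section 2, whereas the numbers also depend on the nuclear model. For example, the pionic-atom densities of Ref. [8] lower the isoscalar vector overlap in gold by 20%, which weakens the limit on the squared coupling by a factor of about 1.6. A neutron skin would also leave a small isovector potential that the gold limit alone does not control. Light mediators, spin-dependent operators and inelastic nuclear transitions lie outside our analysis.

Within this scope, the negative conclusion of Ref. [3] does not depend on its two scenarios, on photon dominance, on the low beam energy or on the Born approximation. At this luminosity, a coherent signal from heavy new physics on gold would require scalar and vector amplitudes that cancel in the muonic atom to better than 5%.
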